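\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Bessel functions of moderate growth on $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane predicted that the long-element Bessel functions on $GL(n,\R)$ of sign $v$ and moderate growth form a space of dimension $|W/W_v|$, extending multiplicity one for the spherical Whittaker function.
For regular tempered spectral parameters, we prove this when $v$ changes sign at most once and disprove it for every other $v$.
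In signature $(1,n-1)$, with the exceptional sign in position $j$, the true dimension is $j(n+1-j)$.
For alternating signs it exceeds the prediction by a factor of at least $(\frac18+o(1))n^2$, and it is at most the number of involutions in $S_n$.
The additional functions come from a one-parameter deformation of the oscillatory Givental integral.
\end{abstract}

\maketitle

\section{Introduction}

The classical Kuznetsov formula involves Bessel's equation on two half-lines.
On one of them, moderate growth selects the $K$-Bessel function.
On the other, both solutions $J_{\pm\nu}$ have moderate growth.
For the long Weyl element of $GL(n)$, the equation becomes a system of rank $n!$, and the half-lines become $2^{n-1}$ orthants, described by vectors of signs $v$.
On the positive orthant the solutions are spherical Whittaker functions, and the multiplicity one theorem of Shalika \cite{Sha} and Wallach \cite{Wal} says that those of moderate growth form a line.
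We ask what replaces this theorem on the other orthants.

The question was raised by Buttcane \cite[Section 4]{B1}.
He attaches to each coset of the stabilizer $W_v$ a sum $K^v_{w_l}$ of Frobenius series; these sums span the conjectural Kuznetsov kernels on the orthant.
In the fourth of the remarks after their definition, he predicts that the space of moderate-growth solutions has dimension exactly $|W/W_v|$.
That would characterize the span of the kernels by differential equations and growth alone.
Many of the conjectures of \cite{B1} were verified for $GL(4)$ in \cite{B2}.
Kim \cite{Kim} has since proved the conditional convergence of Buttcane's direct integrals on $GL(n)$ and derived Mellin-Barnes representations from them.
We know of no earlier treatment of the dimension in general rank away from the positive orthant.

We decide the prediction for every $n$ and $v$.
It first fails on $GL(3)$ at $v=(+,-,+)$, where the dimension is $4$ and not $3$.
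The argument has three steps:
\begin{enumerate}
\item Split the real points of Givental's integral according to certain statistics of their signs, and show that each part solves the differential equations.
\item Expand each part in Frobenius series, and let the spectral parameters tend to infinity to bound the dimension from below.
\item Degenerate to $GL(2)$ and $GL(3)$, and express the resulting conditions through Demazure operators to bound the dimension from above.
\end{enumerate}

The results are stated in Section \ref{sect:Results}, and Section \ref{sect:Counting} reduces them to two analytic theorems.
The three steps occupy Sections \ref{sect:Integrals}, \ref{sect:Asymps} and \ref{sect:Local}.
None of the conjectures of \cite{B1} is assumed.

The integral we start from is due to Givental \cite{Giv}; see also \cite{GKLO}.
The substitution behind its Weyl symmetry is the one Pasquier and Gaudin \cite{PG} used for their $Q$-operator.
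Sign patterns on triangular arrays occur in the work of Shapiro, Shapiro and Vainshtein \cite{SSV} on real Schubert cells, and our quadratic statistic resembles the exponent in Baxter's $Q$-matrix for the six-vertex model \cite{Bax}.
The new observation is that this statistic can be inserted into the integral without disturbing the differential equations.

\subsection{A note on what remains open}
We fall short of a formula for the dimension valid for all $v$.
Our two bounds agree when $v$ changes sign at most once, in signature $(1,n-1)$, and for alternating signs with $n\le4$.
This covers every orthant for $n\le 4$ except $(+,-,-,+)$.
For alternating signs and large $n$, the bounds are far apart.

\section{Some Notation}

Let $n\ge2$.
We identify $W$ with $S_n$ and write its elements as words $w=(w_1,\ldots,w_n)$.
Right multiplication by $s_j$ exchanges the entries in positions $j$ and $j+1$.
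For $\mu\in\C^n$, set
\[ \mu^w=(\mu_{w_1},\ldots,\mu_{w_n}), \qquad \hat\mu^w_j=\mu_{w_1}+\ldots+\mu_{w_j}. \]
Fix $\epsilon>0$, sufficiently small in terms of $n$, and let
\[ \Omega=\Bigl\{\mu\in\C^n \Bigm| \textstyle\sum_j\mu_j=0,\ |\Re\mu_j|<\epsilon,\ \mu_i\ne\mu_j \text{ for } i\ne j\Bigr\}. \]
This set is connected and contains all regular tempered parameters.
We always take $\mu\in\Omega$.

In place of the coordinates $y_j$ of \cite{B1} we use $t_j=4\pi^2y_j$, $1\le j<n$, and we remove the factor $p_\rho(y)$ from all Bessel functions.
Neither change affects moderate growth.
For $v\in\{\pm1\}^n$, define
\[ Y_v=\{t\in(\R^\times)^{n-1}\mid \sgn t_j=v_jv_{j+1}\}, \qquad \|t\|=\max_j\max(|t_j|,|t_j|^{-1}). \]
Note that $Y_{-v}=Y_v$.
The group $W_v$ permutes positions of equal sign.
If $v$ has $p$ plus signs, then $|W/W_v|=\binom np$.

Put $\theta_j=t_j\frac{\partial}{\partial t_j}$, $\theta_0=\theta_n=0$ and $\partial_j=\theta_j-\theta_{j-1}$.
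Define
\[ \cD(s)=\sum_S\ \prod_{j\in S}t_j\prod_{\substack{1\le j\le n\\ j\notin S\cup(S+1)}}(s-\partial_j), \]
where $S$ runs over the subsets of $\{1,\ldots,n-1\}$ with no two consecutive elements.
The Casimir equations for the long element are those of the quantum Toda lattice (see \cite{Kos} and \cite[Section 12.1]{B1}), namely
\begin{equation}\label{eq:Toda}
\cD(s)f=\prod_{j=1}^n(s-\mu_j)\,f \qquad\text{for all } s\in\C.
\end{equation}
Let $\cK_v(\mu)$ be the space of solutions on $Y_v$.
Let $\cM_v(\mu)$ be the subspace of those satisfying $f(t)\ll\|t\|^A$ for some $A$.

The space $\cK_v(\mu)$ has a basis of Frobenius series $M(t,\mu^w)$, $w\in W$, which we recall in Section \ref{sect:Background}.
They are normalized by
\[ M(t,\mu)\sim\prod_{i<j}\Gamma(\mu_j-\mu_i)\prod_j|t_j|^{\hat\mu_j}, \qquad t\to0. \]
When $f=\sum_wc(w)M(t,\mu^w)$, we call $c:W\to\C$ the \emph{coefficient function} of $f$.
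By the reflection formula, $M$ differs from Buttcane's $p_{-\rho}J_{w_l}$ by the alternating factor $\prod_{i<j}\pi/\sin\pi(\mu_j-\mu_i)$.
So the functions $K^v_{w_l}(\cdot,\mu^w)$ span exactly the solutions whose coefficient function is right $W_v$-invariant.

\section{The Results and Their Consequences}\label{sect:Results}

\begin{thm}\label{thm:Main}
For every $v$ and every $\mu\in\Omega$, the functions $K^v_{w_l}(\cdot,\mu^w)$ have moderate growth.
We have
\[ \dim\cM_v(\mu)=|W/W_v| \]
if and only if the sequence $v_1,\ldots,v_n$ changes sign at most once.
\end{thm}

\begin{thm}\label{thm:Lorentz}
Suppose $v_j$ differs from all the other coordinates of $v$.
Then
\[ \dim\cM_v(\mu)=j(n+1-j). \]
\end{thm}

The predicted dimension in this case is $n$.

\begin{thm}\label{thm:Alt}
Suppose $v=(+,-,+,\ldots)$.
Then
\[ \Bigl(\frac18+o(1)\Bigr)n^2\,|W/W_v|\le\dim\cM_v(\mu)\le\#\{w\in W\mid w^2=1\}. \]
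For $n=3$ and $n=4$ the upper bound is attained, and the dimensions are $4$ and $10$.
\end{thm}

To construct the solutions, take a triangular array of non-zero real variables $x_{k,j}$, $1\le j\le k\le n$.
We regard these as the vertices of a graph whose \emph{edges} are the ratios occurring in
\[ \Phi(x)=\sum_{1\le j\le k<n}\Bigl(\frac{x_{k+1,j}}{x_{k,j}}+\frac{x_{k,j}}{x_{k+1,j+1}}\Bigr). \]
Put $P_k=\prod_jx_{k,j}$, $P_0=1$, and $\chi_\mu(x)=\prod_{k=1}^n|P_k/P_{k-1}|^{\mu_k}$.
Define the array of signs $\sigma_{k,j}=(-1)^j\sgn x_{k,j}$, and its statistics
\begin{align*}
m_k(\sigma)&=\#\{j\mid\sigma_{k,j}=+\},\\
N(\sigma)&=\#\{(k,i,j)\mid 1\le i\le j\le k<n,\ \sigma_{k+1,i}=\sigma_{k,j}=+\}.
\end{align*}
Write $m(\sigma)=(m_1,\ldots,m_{n-1})$ and $m_0=0$.
The top row is tied to $t\in Y_v$ by
\[ t_j=-x_{n,j}/x_{n,j+1}, \qquad \sigma_{n,j}=v_j. \]
For a function $\omega$ of the signs, set
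\begin{equation}\label{eq:IDef}
I_\omega(t,\mu)=\int\omega(\sigma)\,e^{i\Phi(x)}\chi_\mu(x)\prod_{1\le j\le k<n}\frac{dx_{k,j}}{|x_{k,j}|}.
\end{equation}
The integral is defined by a smooth dyadic partition of unity, and converges as a distribution in the top row (Lemma \ref{lem:Conv}).
We write $I_{m,N}$ when $\omega$ is the indicator function of $m(\sigma)=m$, $N(\sigma)=N$.

Each $w\in W$ labels the vertices as follows: row $k$ receives the letters $1,\ldots,k$, in the order in which they occur in $w$.
For $a\le k$, let $\sigma_k(a,w)$ be the sign at the vertex of row $k$ labelled $a$.

\begin{thm}[Integrals]\label{thm:Int}
Every $I_{m,N}(\cdot,\mu)$ lies in $\cM_v(\mu)$, with a bound $\ll\|t\|^A$ that is locally uniform in $\mu\in\Omega$.
Its coefficient function is
\begin{equation}\label{eq:Coeff}
c_{m,N}(w)=\sum_{\substack{m(\sigma)=m\\N(\sigma)=N}}\ \prod_{1\le a<b\le n}\exp\Bigl(\frac{\pi i}2\,\sigma_b(a,w)\,\sigma_{b-1}(a,w)\,(\mu_b-\mu_a)\Bigr),
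\end{equation}
where the sum is over arrays of signs with top row $v$.
\end{thm}

For the converse direction, put $X_j(w)=e^{2\pi i\mu_{w_j}}$.
These are distinct for $\mu\in\Omega$.
Define the Demazure operators on functions $d:W\to\C$ by
\[ (\pi_jd)(w)=\frac{X_j(w)\,d(ws_j)-X_{j+1}(w)\,d(w)}{X_j(w)-X_{j+1}(w)}. \]

\begin{thm}[Local Conditions]\label{thm:Local}
Let $c$ be the coefficient function of some $f\in\cM_v(\mu)$, and set
\[ d(w)=c(w)\prod_{j:\,v_j\ne v_{j+1}}e^{\pi i\hat\mu_j^w}. \]
\begin{enumerate}
\item If $v_j=v_{j+1}$, then $\pi_jd=d$, or equivalently $c(ws_j)=c(w)$ for all $w$.
\item If $v_j\ne v_{j+1}\ne v_{j+2}$, then $\pi_j\pi_{j+1}d=\pi_{j+1}\pi_jd$.
\end{enumerate}
\end{thm}

Wherever we determine the dimension, the proof shows that these conditions are also sufficient for moderate growth.

Finally, we record the general lower bound.
For $w\in W$, define
\[ S(w)=\{w_i\mid v_i=+\}, \qquad T(w)=\#\{i<j\mid v_i=+,\ v_j=-,\ w_i<w_j\}. \]

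\begin{prop}\label{prop:Lower}
Let $D(v)$ be the number of distinct pairs $(S(w),T(w))$, $w\in W$.
Then $\dim\cM_v(\mu)\ge D(v)$.
\end{prop}

The set $S(w)$ records the coset $wW_v$.
So the predicted dimension counts the first coordinate of these pairs, and the excess comes from the second.

\section{Background}\label{sect:Background}

\subsection{Frobenius series}
The second-order equation in \eqref{eq:Toda} is
\begin{equation}\label{eq:Laplace}
\Bigl(\frac12\sum_j\partial_j^2-\sum_jt_j\Bigr)f=\frac12\sum_j\mu_j^2\,f.
\end{equation}
It is elliptic in the variables $\log|t_j|$, so distributional solutions are smooth.
By interior estimates on balls of radius $\|t\|^{-1}$, each derivative of $f$ at $t$ is bounded by a power of $\|t\|$ times the $L^1$-norm of $f$ on a unit ball around $t$.

The Frobenius series are
\[ M(t,\mu)=\prod_{i<j}\Gamma(\mu_j-\mu_i)\prod_j|t_j|^{\hat\mu_j}\sum_{\ell\in\N_0^{n-1}}G_\ell(\mu)\,t^\ell, \]
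where $G_0=1$ and, taking $\ell_0=\ell_n=0$,
\[ \Bigl(\frac12\sum_{j=1}^n(\ell_j-\ell_{j-1})^2+\sum_{j=1}^{n-1}\ell_j(\mu_j-\mu_{j+1})\Bigr)G_\ell=\sum_{j:\,\ell_j>0}G_{\ell-e_j}. \]
The $n!$ functions $M(t,\mu^w)$ form a basis of $\cK_v(\mu)$.
This is Hashizume's theorem \cite{Has} on the positive orthant, and it passes to the other orthants by analytic continuation in $\log t_j$.

On $\Omega$, the factor on the left of the recursion is $\gg|\ell|^2$, where $|\ell|=\sum_j\ell_j$.
Hence
\begin{equation}\label{eq:GBound}
|G_\ell(\mu)|\le C^{|\ell|}/(|\ell|!)^2,
\end{equation}
and $M(t,\mu)$ is holomorphic in $\mu\in\Omega$.

\subsection{Demazure operators}
The $\pi_j$ are the usual isobaric divided differences in the variables $X_j^{-1}$.
They satisfy $\pi_j^2=\pi_j$ and the braid relations, so $\pi_w$ is defined for $w\in W$ by any reduced word.
The operator $\pi_j$ is linear over right $s_j$-invariant functions, with $\pi_j1=1$ and $\pi_jX_j=0$.

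The value $(\pi_wd)(1)$ is a combination of the $d(u)$ with $u\le w$ in the Bruhat order, and the coefficient of $d(w)$ is non-zero.
Thus
\begin{equation}\label{eq:Triangular}
d \text{ is determined by the numbers } (\pi_wd)(1),\ w\in W.
\end{equation}

\subsection{Two quoted results}
The first is Perron's theorem \cite[Chapter X]{Har}.
Let $B$ be a constant matrix, and consider $F'(\tau)=(B+o(1))F(\tau)$ as $\tau\to\infty$.
The solutions with $\|F(\tau)\|\le e^{o(\tau)}$ form a space whose dimension is the number of eigenvalues of $B$, with multiplicity, having non-positive real part.

The second concerns the Chinese monoid \cite{CEKNH}; see also \cite{HMP}.
Consider the equivalence relation on $S_n$ generated by the moves
\[ \cdots bca\cdots\ \sim\ \cdots cab\cdots\ \sim\ \cdots cba\cdots, \qquad a<b<c, \]
on three adjacent positions.
The number of its classes equals the number of $w\in S_n$ with $w^2=1$.

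\section{The Counting Arguments}\label{sect:Counting}

In this section we assume Theorems \ref{thm:Int} and \ref{thm:Local}.

\begin{lem}\label{lem:Special}
Take finitely many linear combinations of the $I_{m,N}$, with constant coefficients, whose span has dimension at least $D$ at one point of $\Omega$.
Then for every $\mu_0\in\Omega$ there are $D$ independent elements of $\cM_v(\mu_0)$ whose coefficient functions are limits of coefficient functions from these spans.
\end{lem}
\begin{proof}
Since $\Omega$ is connected, some $D\times D$ minor of the matrix of coefficient functions is non-zero on a punctured complex disc in $\Omega$ centred at $\mu_0$.
Apply the Smith normal form over the ring of convergent power series in the disc variable.
This gives $D$ combinations, with meromorphic multipliers, whose coefficient functions are holomorphic and independent at the centre.
On a small circle these combinations satisfy a uniform bound $\ll\|t\|^A$.
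By Cauchy's formula, the same bound holds at the centre.
\end{proof}

\subsection{Proposition \ref{prop:Lower}}
Take $\mu_a=-iR(a-\frac{n+1}2)$ and let $R\to\infty$.
The term of \eqref{eq:Coeff} attached to $\sigma$ is
\[ \exp\Bigl(\frac{\pi R}2\sum_{a<b}\sigma_b(a,w)\sigma_{b-1}(a,w)(b-a)\Bigr). \]
Among all arrays with top row $v$, this is largest for just one array $\sigma^w$, the one in which every letter keeps the sign it has in the top row.
The largest value is independent of $w$.
After dividing by it, $c_{m,N}$ tends to the indicator function of
\[ \{w\mid m(\sigma^w)=m,\ N(\sigma^w)=N\}. \]
These sets are disjoint.
By Lemma \ref{lem:Special}, the number of non-empty ones is a lower bound for $\dim\cM_v(\mu)$.

Now $m_k(\sigma^w)=|S(w)\cap\{1,\ldots,k\}|$, so $m(\sigma^w)$ and $S(w)$ determine each other.
To compute $N(\sigma^w)$, consider a letter $a\in S(w)$ at position $j$ of row $k$, and a letter $b\in S(w)$ at position $i$ of row $k+1$.
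If $a\ne b$, then $i\le j$ exactly when $b$ precedes $a$ in $w$.
If $a=b$, then $i\le j$ exactly when $k+1$ follows $a$ in $w$.
Hence
\begin{align*}
N(\sigma^w)={}&\sum_{k<n}\binom{m_k}2+\#\{a<b\mid a,b\in S(w),\ b\text{ precedes }a\}\\
&+\#\{a<b\mid a\in S(w),\ b\text{ follows }a\}\\
={}&\sum_{k<n}\binom{m_k}2+\binom p2+T(w).
\end{align*}
So there are exactly $D(v)$ non-empty sets. \qed

\subsection{Theorem \ref{thm:Main}}
In $\sum_Nc_{m,N}(w)$, use the signs $\sigma_k(a,w)$ as the summation variables.
The summand and the conditions $m(\sigma)=m$ then involve $w$ only through the signs $\sigma_n(a,w)$, that is, through $S(w)$.
So these coefficient functions are right $W_v$-invariant.
By the limit just computed, they span all $\binom np$ dimensions of such functions for some $\mu$.
Lemma \ref{lem:Special} now proves the first assertion.

If $v$ changes sign at most once, then $W_v$ is generated by the $s_j$ with $v_j=v_{j+1}$.
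Part 1 of Theorem \ref{thm:Local} shows that there are no further solutions of moderate growth.

Otherwise there are $i<k$ with $v_i=v_k$ and with $r\ge1$ opposite signs between them.
Choose $w$ with $w_i=1$ and $w_k=n$.
Exchanging these two entries preserves $S(w)$ and lowers $T(w)$ by $r$.
Hence $D(v)>\binom np$. \qed

\subsection{Theorem \ref{thm:Lorentz}}
We may assume that $v_j$ is the only plus sign.
The pair $(S(w),T(w))$ is equivalent to the numbers of entries larger than $w_j$ on its left and on its right.
These range freely over $\{0,\ldots,j-1\}$ and $\{0,\ldots,n-j\}$.
So $D(v)=j(n+1-j)$.

For $0\le a\le j-1$ and $0\le b\le n-j$, put
\[ L_a=\pi_{j-a}\cdots\pi_{j-1}, \qquad R_b=\pi_{j+b-1}\cdots\pi_j, \]
with $L_0=R_0=1$.
Let $d$ be as in Theorem \ref{thm:Local}.
Part 2 of that theorem and the commutation of distant $\pi_i$ give $L_aR_bd=R_bL_ad$.

We claim that each $\pi_i$ maps the set of these functions into itself, by a rule independent of $d$.
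For $i\le j-1$, the braid relations show that $\pi_iL_a$ equals $L_a$, or $L_{a+1}$, or $L_a\pi_{i'}$ with $i'\le j-2$.
In the last case $\pi_{i'}$ commutes with $R_b$ and fixes $d$.
For $i\ge j$, argue in the same way with $R_bL_ad$.

So every $\pi_wd$ is one of the $j(n+1-j)$ functions $L_aR_bd$, with $(a,b)$ depending only on $w$.
The upper bound follows from \eqref{eq:Triangular}. \qed

\subsection{Theorem \ref{thm:Alt}}
Here part 2 of Theorem \ref{thm:Local} applies for every $j\le n-2$.
Applying $\pi_j$ to it gives
\[ \pi_j\pi_{j+1}d=\pi_{j+1}\pi_jd=\pi_j\pi_{j+1}\pi_jd. \]
If $w_j<w_{j+1}<w_{j+2}$, it follows that $\pi_ud$ is the same for $u=ws_js_{j+1}$, $ws_{j+1}s_j$ and $ws_js_{j+1}s_j$.
These are the Chinese relations, and \eqref{eq:Triangular} gives the upper bound.

The group $W_v$ is generated by the transpositions of positions $i$ and $i+2$, each of which changes $T$ by at most $1$.
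So on each coset, the values of $T$ form an interval of integers.
For all but a proportion $o(1)$ of the sets $S$ of size $\lceil n/2\rceil$, we have $|S\cap\{1,\ldots,k\}|=k/2+O(n^{2/3})$ for all $k$.
For such an $S$, arrange both $S$ and its complement in increasing order.
Then $w_i=i+O(n^{2/3})$, so $T(w)=n^2/8+O(n^{5/3})$.
The decreasing arrangement has $T(w)=O(n^{5/3})$.
This gives the lower bound.

For $n=3$ we have $D(v)=4$ by the previous subsection.
For $n=4$, the statistic $T$ takes one value for each of $S=\{1,2\}$ and $S=\{3,4\}$, and two values for each of the other four sets.
So $D(v)=10$. \qed

\section{The Integrals}\label{sect:Integrals}

\subsection{Convergence}
Fix a smooth partition of unity $\sum_{r\in\Z}g(2^{-r}|x|)=1$, with $g$ compactly supported in $(0,\infty)$.
Apply it to each integration variable in \eqref{eq:IDef}.
A \emph{box} is a choice of sign and of $r$ for each of these variables, and a \emph{piece} is the corresponding term.

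\begin{lem}\label{lem:Conv}
Let $\varphi$ be a test function in the top row, supported in a dyadic box on which all $|x_{n,j}|^{\pm1}\le Y$.
The pairings of the pieces with $\varphi$ are absolutely summable, and the sum is $\ll_\omega Y\|\varphi\|_\infty$, uniformly for $\mu\in\Omega$.
\end{lem}
\begin{proof}
On a given box, let $L$ be the maximum of $1$ and the sizes of all the edges.
Suppose $L$ is attained by the edge $x/x'$, and freeze all other variables.
No other edge joins these two vertices, and at most one of them lies in the top row.
After rescaling $x$ and $1/x'$, the remaining integral has the form
\[ \iint e^{\pm iL\xi\eta}\,F(\xi)\,G(\eta)\,d\xi\,d\eta, \]
with $F$ and $G$ supported in fixed intervals.
By Plancherel's theorem, the pairing of the piece with $\varphi$ is
\begin{equation}\label{eq:Piece}
\ll L^{-1/2}\,\|\varphi\|_\infty\sup|\chi_\mu|.
\end{equation}

Following the two diagonals from $x_{k,j}$ to the top row gives $|x_{k,j}|^{\pm1}\ll L^nY$.
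So there are $(\log 3LY)^{O(1)}$ boxes with $L$ in a given dyadic range, and $|\chi_\mu|\ll(LY)^{O(\epsilon)}$ on each of them.
The sum converges once $\epsilon$ is small.
\end{proof}

The same estimate applies to the product of two such partitions, so the sum does not depend on $g$.
Since $\sum_j\mu_j=0$, the distribution $I_\omega$ is therefore invariant under positive scalings of the top row, and it descends to $Y_v$.
It is holomorphic in $\mu$.

\subsection{One differential equation}

\begin{lem}\label{lem:OneEq}
For every $\omega$, we have $\cD(\mu_n)I_\omega(\cdot,\mu)=0$.
\end{lem}
\begin{proof}
In the top variables, $\partial_j=x_{n,j}\frac{\partial}{\partial x_{n,j}}$.
The cutoffs do not involve these variables, so it suffices to treat the integrand.
Put $u_j=x_{n,j}/x_{n-1,j}$ and $u'_j=x_{n-1,j}/x_{n,j+1}$ for $1\le j<n$, and $u_n=u'_0=0$.
Then $\mu_n-\partial_j$ multiplies the integrand by $iu'_{j-1}-iu_j$, which involves no top variable other than $x_{n,j}$.
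Also,
\[ t_j=-(-iu_j)(iu'_j). \]

Expand $\prod_{j=1}^n(iu'_{j-1}-iu_j)$ into monomials.
The sum over $S$ in $\cD(\mu_n)$ is the inclusion-exclusion sum that removes each monomial containing some $u_ju'_j$.
Every monomial takes $u_1$ from the first factor and $u'_{n-1}$ from the last, so it contains such a product.
Nothing remains.
\end{proof}

Cutting the domain of integration by signs will in general destroy the other equations.
We recover them for the weights in Theorem \ref{thm:Int} by moving each $\mu_j$ in turn into the last position.

\subsection{The Weyl symmetry}
For $q\in\C^\times$, let $\mathcal{V}_q(\mu)$ be the space of all $I_\omega(\cdot,\mu)$ with
\[ \omega(\sigma)=\phi(m(\sigma))\,q^{N(\sigma)}, \]
where $\phi$ is an arbitrary function.

\begin{prop}\label{prop:Symmetry}
We have $\mathcal{V}_q(\mu^w)=\mathcal{V}_q(\mu)$ for all $w\in W$.
\end{prop}
\begin{proof}
It is enough to show $\mathcal{V}_q(\mu)\subset\mathcal{V}_q(\mu^{s_k})$ for $1\le k<n$.
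We may take $\phi(m)=\prod_lz_l^{m_l}$ with generic $z_l\in\C^\times$, since these functions span.
Put $\nu=\mu_k-\mu_{k+1}$.

The variables in row $k$ are not joined to each other.
The terms of $\Phi$ containing $x=x_{k,j}$ are $A_j/x+B_jx$, where
\[ A_j=x_{k+1,j}+x_{k-1,j-1}, \qquad B_j=\frac1{x_{k+1,j+1}}+\frac1{x_{k-1,j}}, \]
and terms outside the array are omitted.
We have
\begin{equation}\label{eq:AB}
B_j=\frac{A_{j+1}}{x_{k+1,j+1}\,x_{k-1,j}}\quad(j<k), \qquad \prod_{j=1}^k\frac{A_j}{B_j}=P_{k+1}P_{k-1}.
\end{equation}

We first justify integrating over row $k$ before the other rows.
By Lemma \ref{lem:Conv}, we may fix a box for all the other variables.
By van der Corput's lemma, the part $|x|\asymp2^r$ of the $x_{k,j}$ integral is
\[ \ll2^{r\Re\nu}\bigl(1+2^r|B_j|+2^{-r}|A_j|\bigr)^{-1/2}. \]
As $A_j$ and $B_j$ are bounded, the sum of this over $r$ is $\ll|A_jB_j|^{-1/4}$.
By \eqref{eq:AB}, the product over $j$ is $\ll\prod_{j=2}^k|A_j|^{-1/2}$, which is integrable on the box.
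So dominated convergence applies.

Set $a_j=(-1)^j\sgn A_j$ and $b_j=(-1)^j\sgn B_j$.
After the substitution $|x|=|A_j/B_j|^{1/2}u$, the integral over the half-line $\sigma_{k,j}=\tau$ becomes
\[ \Bigl|\frac{A_j}{B_j}\Bigr|^{\nu/2}\int_0^\infty\exp\Bigl(i\tau\sqrt{|A_jB_j|}\,\bigl(a_ju^{-1}+b_ju\bigr)\Bigr)u^\nu\,\frac{du}u. \]
If $a_j=b_j$, this $u$ integral is even in $\nu$, by $u\mapsto1/u$.
If $a_j=-b_j$, rotating the contour evaluates it as
\[ 2e^{-\pi i\tau a_j\nu/2}K_\nu\bigl(2\sqrt{|A_jB_j|}\bigr), \]
and $K_\nu$ is even in $\nu$.
By \eqref{eq:AB}, the factors $|A_j/B_j|^{\nu/2}$ combine with $|P_{k+1}|^{\mu_{k+1}}|P_{k-1}|^{-\mu_k}$ to give $|P_{k+1}/P_{k-1}|^{(\mu_k+\mu_{k+1})/2}$.
So the only factors not symmetric in $\mu_k$ and $\mu_{k+1}$ are the phases $e^{-\pi i\tau a_j\nu/2}$.

Next we sum over the signs in row $k$.
Define
\[ h_j=\#\{i\le j\mid\sigma_{k+1,i}=+\}-\#\{i<j\mid\sigma_{k-1,i}=+\}. \]
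A plus sign at $(k,j)$ contributes $h_j+m_{k-1}$ to $N(\sigma)$.
So, as a function of row $k$, the weight $\omega$ is a constant times the product of $Zq^{h_j}$ over the plus signs, where $Z=z_kq^{m_{k-1}}$.
The sum over signs therefore factors over $j$.
It equals its value at $\mu^{s_k}$ multiplied by
\begin{equation}\label{eq:Ratio}
\prod_{j:\,a_j=-b_j}\gamma(h_j)^{a_j}, \qquad \gamma(h)=\frac{Zq^he^{-\pi i\nu/2}+e^{\pi i\nu/2}}{Zq^he^{\pi i\nu/2}+e^{-\pi i\nu/2}}.
\end{equation}
The numerators and denominators are non-zero for generic $z_k$.

The $a_j$ and $b_j$ depend on the sizes of the other variables as well as on their signs.
We claim that \eqref{eq:Ratio} nevertheless depends only on $m_{k-1}$ and $m_{k+1}$.
We have $a_1=\sigma_{k+1,1}$, $b_k=-\sigma_{k+1,k+1}$, and
\begin{equation}\label{eq:Step}
a_{j+1}-b_j=\sigma_{k+1,j+1}-\sigma_{k-1,j}, \qquad 1\le j<k.
\end{equation}
Indeed, if $x_{k+1,j+1}$ and $x_{k-1,j}$ have the same sign, both sides of \eqref{eq:Step} equal $2\sigma_{k+1,j+1}$.
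If they have opposite signs, both sides vanish by \eqref{eq:AB}.

Consider the walk $H_j=\frac12\sum_{i\le j}(a_i-b_i)$, starting at $H_0=0$.
Summing \eqref{eq:Step} gives
\[ H_{j-1}+H_j=\sum_{i\le j}\sigma_{k+1,i}-\sum_{i<j}\sigma_{k-1,i}=2h_j-1, \qquad H_k=m_{k+1}-m_{k-1}-1. \]
The walk stays in place when $a_j=b_j$.
Otherwise it moves between $h_j-1$ and $h_j$, in the direction $a_j$.
Define $\Lambda$ by $\Lambda(0)=1$ and $\Lambda(h)/\Lambda(h-1)=\gamma(h)$.
Then \eqref{eq:Ratio} telescopes to $\Lambda(m_{k+1}-m_{k-1}-1)$, which proves the claim.

Since $m_n=p$ is fixed, this factor can be absorbed into $\phi$.
Thus $I_\omega(\cdot,\mu)\in\mathcal{V}_q(\mu^{s_k})$.
\end{proof}

By Proposition \ref{prop:Symmetry} and Lemma \ref{lem:OneEq}, each element of $\mathcal{V}_q(\mu)$ is killed by all of $\cD(\mu_1),\ldots,\cD(\mu_n)$.
The operator $\cD(s)-\prod_j(s-\mu_j)$ has degree less than $n$ in $s$, so \eqref{eq:Toda} follows.
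Comparing coefficients of powers of $q$, we see that each $I_{m,N}$ satisfies \eqref{eq:Toda}.

Lemma \ref{lem:Conv} bounds the $L^1$-norm of $I_{m,N}$ on unit balls by a power of $\|t\|$.
The interior estimates for \eqref{eq:Laplace} turn this into a pointwise bound.
This proves the first assertion of Theorem \ref{thm:Int}.

\section{The Asymptotic Analysis}\label{sect:Asymps}

We now prove \eqref{eq:Coeff}.
Fix $w$.
Both sides are holomorphic on $\Omega$, so we may assume
\[ \Re\mu_{w_1}<\ldots<\Re\mu_{w_n}. \]

Label the vertices by $w$ as in Section \ref{sect:Results}.
For $a<b$, the vertices labelled $a$ in rows $b$ and $b-1$ are joined by an edge $e_{ab}$.
Put $\eta_{ab}=1$ if $b$ follows $a$ in $w$, and $\eta_{ab}=-1$ otherwise.
When $\eta_{ab}=1$, the two vertices have the same position in their rows, and the vertex in row $b$ is the numerator of $e_{ab}$.
When $\eta_{ab}=-1$, the positions differ by one, and that vertex is the denominator.

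The $e_{ab}$ and the top row form a system of coordinates, in which the measure is $\prod de_{ab}/|e_{ab}|$ and
\begin{gather*}
\sgn e_{ab}=\eta_{ab}\,\sigma_b(a,w)\,\sigma_{b-1}(a,w),\\
\chi_\mu(x)=\prod_j|x_{n,j}|^{\mu_{w_j}}\prod_{a<b}|e_{ab}|^{s_{ab}}, \qquad s_{ab}=\eta_{ab}(\mu_b-\mu_a).
\end{gather*}
Note that $0<\Re s_{ab}<2\epsilon$.
In every other edge, the label of the numerator strictly precedes that of the denominator in $w$.

Let $R$ be a large power of $2$, and multiply each vertex labelled $w_j$ by $R^j$.
This replaces $t$ by $t/R$, permutes the boxes, and fixes the $e_{ab}$.
It multiplies all the other edges by negative powers of $R$.
Now pair
\[ R^{-\sum_jj\mu_{w_j}}I_{m,N}(t/R,\mu) \]
with a fixed test function, and let $R\to\infty$.
By \eqref{eq:Piece}, the contribution of a box is
\[ \ll\bigl(1+\max|e_{ab}|\bigr)^{-1/2}\prod_{a<b}|e_{ab}|^{\Re s_{ab}}, \]
uniformly in $R$.
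This is summable for small $\epsilon$, so we may take the limit on each box, and the other edges disappear from the phase.

The limiting integrand is a product over the $e_{ab}$.
Integration by parts in the large $e_{ab}$ allows us to replace the partition of unity by a dyadic one in these variables.
Finally,
\[ \int_0^\infty e^{\pm iu}u^s\,\frac{du}u=\Gamma(s)\,e^{\pm\pi is/2}, \qquad 0<\Re s<1. \]
So the limit is the right side of \eqref{eq:Coeff} multiplied by
\[ \prod_{i<j}\Gamma(\mu_{w_j}-\mu_{w_i})\prod_j|t_j|^{\hat\mu^w_j}, \]
which is the leading term of $M(t,\mu^w)$.

On the other hand, $\sum_jj\Re\mu_{w'_j}$ attains its maximum only at $w'=w$.
So the same limit, computed from the Frobenius expansion of $I_{m,N}$, is $c_{m,N}(w)$ times that leading term.
This completes the proof of Theorem \ref{thm:Int}.

\section{The Local Conditions}\label{sect:Local}

\subsection{Restriction to a block}
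Let $J$ be a set of one or two consecutive indices in $\{1,\ldots,n-1\}$, and let $W_J$ be generated by the $s_j$, $j\in J$.
Split $t$ into $t'=(t_j)_{j\in J}$ and $t''=(t_j)_{j\notin J}$.
In multi-index notation, the Frobenius expansion of $f\in\cK_v(\mu)$ reads
\begin{equation}\label{eq:Block}
f(t)=\sum_{\mathcal{C}\in W/W_J}\ \sum_{\ell\ge0}|t''|^{\alpha(\mathcal{C})+\ell}f_{\mathcal{C},\ell}(t'), \qquad \alpha(wW_J)=(\hat\mu^w_j)_{j\notin J}.
\end{equation}
The exponents $\alpha(\mathcal{C})+\ell$ are distinct, because $\mu\in\Omega$.

By the recursion for $G_\ell$, the function $f_{\mathcal{C},0}$ is, up to a non-zero constant and powers of the $|t_j|$, a solution of the $GL(2)$ or $GL(3)$ system.
Its parameters are the coordinates of $\mu^w$ in the block, translated to have sum zero.
Its coefficient function is the restriction of $c$ to $\mathcal{C}$.

\begin{lem}\label{lem:Restrict}
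Suppose $f\in\cM_v(\mu)$.
Then $|f_{\mathcal{C},0}(t')|\le e^{o(\tau)}$ as $\tau\to\infty$, uniformly for $1\le|t_j|\le\tau^2$, $j\in J$.
\end{lem}
\begin{proof}
We may assume that $t''$ is not empty.
Let $f\ll\|t\|^A$, and fix an integer $Q\ge2$.
If all coordinates of $|t''|$ lie in $[\delta,2\delta]$ with $\delta\le1$, then by \eqref{eq:GBound} the terms of \eqref{eq:Block} with $|\ell|\ge Q$ contribute $O_Q(\delta^{Q-1}e^{C\tau})$.
Here $C$ is independent of $Q$.

Distinct power functions are linearly independent.
So we can choose finitely many points $t''_l$, of the correct signs and with coordinates of size between $1$ and $2$, and constants $\beta_l$, such that
\[ \sum_l\beta_l|t''_l|^\alpha \]
equals $1$ for $\alpha=\alpha(\mathcal{C})$ and $0$ for every other exponent with $|\ell|<Q$.
Applying this combination to $f(t',\delta t''_l)$ gives
\[ f_{\mathcal{C},0}(t')\ll_Q\delta^{-1}\bigl((\tau^2/\delta)^A+\delta^{Q-1}e^{C\tau}\bigr). \]
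Choose $\delta=e^{-C\tau/(Q-1)}$, and note that $Q$ was arbitrary.
\end{proof}

By the interior estimates, the derivatives of $f_{\mathcal{C},0}$ are also at most $e^{o(\tau)}$ along the ray $|t_j|=\tau^2$.

\subsection{The case of $GL(2)$}
Suppose $v_j=v_{j+1}$ and take $J=\{j\}$.
The equation is the modified Bessel equation.
Its only solutions of subexponential growth on $t>0$ are the multiples of
\[ 2K_{\mu_1-\mu_2}(2\sqrt t)=M(t,(\mu_1,\mu_2))+M(t,(\mu_2,\mu_1)). \]
Hence $c(ws_j)=c(w)$.
The ratio $d/c$ is right $s_j$-invariant, so this is equivalent to $\pi_jd=d$.
This proves part 1 of Theorem \ref{thm:Local}.

\subsection{The case of $GL(3)$}

\begin{lem}\label{lem:GL3}
Let $n=3$ and $v=(+,-,+)$.
Suppose that $f\in\cK_v(\mu)$ and its derivatives are at most $e^{o(\tau)}$ along $t_1=t_2=-\tau^2$.
Then the coefficient function of $f$ is a linear combination of the four functions
\begin{equation}\label{eq:Four}
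w\mapsto e^{\pi i(\pm\hat\mu_1^w\pm\hat\mu_2^w)}.
\end{equation}
\end{lem}
\begin{proof}
Give $\partial_j$ weight $1$ and $t_j$ weight $2$.
Replace $\partial_j$ by a commuting variable $\xi_j$.
The parts of \eqref{eq:Toda} of highest weight give the relations
\begin{gather*}
\xi_1+\xi_2+\xi_3=0, \qquad \xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3+t_1+t_2=0,\\
\xi_1\xi_2\xi_3+t_1\xi_3+t_2\xi_1=0.
\end{gather*}
Modulo these relations, $\C[t,\xi]$ is spanned over $\C[t]$ by the six monomials $\xi_1^a\xi_2^b$ with $a\le2$, $b\le1$.

Along the ray we have $\tau\frac d{d\tau}=2(\partial_1-\partial_3)$.
So the vector $F=(\tau^{-a-b}\partial_1^a\partial_2^bf)_{a,b}$ satisfies
\[ F'=\bigl(B+O(1/\tau)\bigr)F, \]
where $B$ represents multiplication by $2(\xi_1-\xi_3)$ modulo the relations at $t_1=t_2=-1$.

At this value of $t$, the third relation becomes $\xi_2(\xi_1\xi_3+1)=0$.
There are two solutions with $\xi_2=0$, and they have $(\xi_1-\xi_3)^2=-8$.
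There are four solutions with $\xi_1\xi_3=-1$, and they have $\xi_2^2=-3$ and $(\xi_1-\xi_3)^2=1$.
So the eigenvalues of $B$ are
\[ 4\sqrt2\,i,\quad-4\sqrt2\,i,\quad2,\quad2,\quad-2,\quad-2. \]
By Perron's theorem, the functions $f$ in the lemma form a space of dimension at most $4$.

Now consider the four arrays of signs with top row $v$ and $\sigma_{1,1}=+$.
Each is the only array with its values of $m$ and $N$.
For the middle rows $(+,-)$, $(-,+)$, $(+,+)$ and $(-,-)$, formula \eqref{eq:Coeff} gives respectively
\[ e^{\pi i(\mu_{w_3}-\mu_{w_1})}, \qquad e^{\pi i(\mu_{w_1}-\mu_{w_3})}, \qquad e^{\pi i(\mu_{w_2}-\mu_1)}, \qquad e^{\pi i(\mu_1-\mu_{w_2})}. \]
Up to constants, these are the functions \eqref{eq:Four}.
By Theorem \ref{thm:Int}, the corresponding solutions have moderate growth.

After multiplication by $e^{\pi i(\hat\mu_1^w+\hat\mu_2^w)}$, the functions \eqref{eq:Four} become $1$, $X_1$, $X_1X_2$ and $X_1^2X_2$.
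These are joint eigenvectors of $(\pi_1,\pi_2)$ with the distinct eigenvalues $(1,1)$, $(0,1)$, $(1,0)$ and $(0,0)$.
So they are independent, and the four solutions span the space.
\end{proof}

Finally, return to general $n$, and suppose $v_j\ne v_{j+1}\ne v_{j+2}$.
Apply Lemmas \ref{lem:Restrict} and \ref{lem:GL3} with $J=\{j,j+1\}$.
On each coset of $W_J$, the function $d$ is then a linear combination of
\[ 1, \qquad X_j, \qquad X_jX_{j+1}, \qquad X_j^2X_{j+1}. \]
These are joint eigenvectors of $\pi_j$ and $\pi_{j+1}$, so the two operators commute on $d$.
This proves part 2 of Theorem \ref{thm:Local}.

\end{document}
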